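\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=35truemm,right=35truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\D}{\mathrm{D^b}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\TU}{\mathrm{TU}}
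\newcommand{\ST}{\mathrm{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\title[On the twist theorems for the Abuaf flop]{On the twist theorems for the Abuaf flop:\\ a short proof by levels of tilting objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{Har}, Hara compared two derived equivalences for the Abuaf flop and proved a ``flop-flop=twist'' theorem and a ``multi-mutation=twist'' theorem.
We give short proofs of both.
The tilting bundles to be compared share three of their four summands, and we show that the fourth is controlled by one integer, the level.
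An Iyama-Wemyss mutation raises the level by one, and an inverse spherical twist raises it by four.
We also recover the other main results of \cite{Har}, and point out an error in the explicit formula given there for one of the tilting bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Fix a symplectic vector space $V$ of dimension four.
Write $Q$ for its Lagrangian Grassmannian and $\PP$ for its projective space, with tautological subbundles $\cS$ and $\cL$.
The \emph{Abuaf flop} relates the local Calabi-Yau $5$-folds
\[ Y := \Tot_Q(\cS(-1)), \qquad Y' := \Tot_{\PP}((\cL^{\perp}/\cL)\otimes \cL^2), \]
which are crepant resolutions of one affine variety $X=\Spec R$.
Segal \cite{Seg16} extended $\cS$ across the flop to a bundle $\Sigma$ on $Y'$, and showed that the bundles in the first of the following two rows are tilting.
\begin{align*}
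\cT_{\rm S} &:= \cO_Y\oplus\cO_Y(1)\oplus\cO_Y(2)\oplus\cS(1), &
\cT'_{\rm S} &:= \cO_{Y'}\oplus\cO_{Y'}(-1)\oplus\cO_{Y'}(-2)\oplus\Sigma(-1),\\
\cT_{\rm U} &:= \cO_Y\oplus\cO_Y(1)\oplus\cO_Y(2)\oplus\cS(2), &
\cT'_{\rm T} &:= \cO_{Y'}\oplus\cO_{Y'}(-1)\oplus\cO_{Y'}(-2)\oplus\Sigma(-2).
\end{align*}
The second row was introduced by Hara \cite{Har}.
The two bundles in each row have the same endomorphism ring, so the rows define equivalences
\[ \Seg',\ \TU' : \D(Y') \xrightarrow{\sim} \D(Y), \qquad \Seg'(\cT'_{\rm S})=\cT_{\rm S}, \quad \TU'(\cT'_{\rm T})=\cT_{\rm U}. \]
The five theorems of this introduction are due to Hara and are numbered as in \cite{Har}; our contribution is their proof.
The first explains where $\TU'$ comes from.

\begin{thm}[= Theorem \ref{thm TU}] \label{intro TU}
The hypotheses of Toda-Uehara's construction \cite{TU10} hold on both $Y$ and $Y'$.
On $Y'$ the construction yields $\cT'_{\rm T}$, up to additive closure.
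\end{thm}

Let $\cT_{\rm T}$ be the tilting bundle that the construction yields on $Y$.
The bundles $\cT_{\rm T}(2)$, $\cT_{\rm S}$ and $\cT_{\rm U}$ have three summands in common, and so do $\cT'_{\rm S}$ and $\cT'_{\rm T}$.
This suggests the following question.

\begin{que}
What is needed to recognise such a tilting object $\cT$, once the sum $\cW$ of three of its summands is known?
\end{que}

One integer is enough.
The category $\cW^{\perp}$ is generated by one sheaf $\cE$ on the zero section.
We say that $\cT$ has \emph{level} $n$ if $\RHom(\cT,\cE)$ is concentrated in degree $n$, and we show that the level determines $\add\cT$ (Proposition \ref{key}).
The levels of the bundles above can be read off at once, and the comparison theorems follow by subtracting them.

\subsection{NCCRs and their mutations}

The endomorphism rings $\Lambda_{\rm T}$, $\Lambda_{\rm S}$, $\Lambda_{\rm U}$ of $\cT_{\rm T}$, $\cT_{\rm S}$, $\cT_{\rm U}$ are non-commutative crepant resolutions (= NCCRs) of $R$.
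An Iyama-Wemyss mutation (= IW mutation) at $\cW$ raises the level by one, and this gives the next theorem.

\begin{thm}[= Theorem \ref{thm NCCR}] \label{intro NCCR}
Nine IW mutations lead from $\Lambda_{\rm T}$ to $\Lambda_{\rm S}$, and one more leads to $\Lambda_{\rm U}$.
The mutation functors commute with the tilting equivalences from $\D(Y)$.
\end{thm}

Our proof needs no formula for $\cT_{\rm T}$.
This matters, because the bundle proposed for $\cT_{\rm T}$ in \cite[Proposition 3.5]{Har} is not tilting (Remark \ref{rem error}).

\subsection{The flop-flop=twist theorem}

The difference between the two equivalences is as follows.
Here $\iota$ and $\iota'$ are the zero sections.

\begin{thm}[= Theorem \ref{thm FF}] \label{intro FF}
The objects $\iota_*\cS[2]$ and $\iota'_*\cO_{\PP}(-3)$ are spherical, and
\[ \Seg'\circ\TU'^{-1}\simeq \ST_{\iota_*\cS[2]}, \qquad \TU'^{-1}\circ\Seg'\simeq \ST_{\iota'_*\cO_{\PP}(-3)}. \]
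\end{thm}

In each formula both sides fix $\cW$ and send $\cE$ to $\cE[-4]$, and we shall see that this forces them to agree.
The proof in \cite{Har} constructs two four-term exact sequences by computing higher direct images from the complement of the zero section.
It then determines the kernel of $\TU'$, and uses the kernel to follow $\iota'_*\cO_{\PP}(-3)$ across the flop.
None of these steps occurs in our proof of Theorem \ref{intro FF}.

The kernel is of independent interest, so we compute it separately.
Let $\widetilde Y\subset Y\times Y'$ be the common blow-up of the zero sections, and put $\widehat Y:=\widetilde Y\cup(Q\times\PP)$.

\begin{thm}[= Theorem \ref{thm kernel}] \label{intro kernel}
$\TU'$ is the Fourier-Mukai functor with kernel $\cO_{\widehat Y}$.
\end{thm}

\subsection{The multi-mutation=twist theorem}

Four mutations raise the level by four, and so does an inverse spherical twist.
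Put
\[ \cT_{\rm U,1}:=\cT_{\rm U}(-1), \qquad M:=\Gamma(\cT_{\rm U,1}), \qquad N:=\Gamma(\cO_Y\oplus\cO_Y(1)\oplus\cS(1)). \]

\begin{thm}[= Theorem \ref{thm MM}, Remark \ref{rem literal}] \label{intro MM}
We have $\mu_N^4(M)\simeq M$.
The equivalence $\RHom_Y(\cT_{\rm U,1},-)$ identifies the composite $\Phi_N^4$ of the four mutation functors with the twist $\ST_{\iota_*\cO_Q(-1)}$.
\end{thm}

\subsection{Earlier work}

No result of \cite{Har} is used.
We start from the same sources as that paper: Segal's theorem, the exceptional collections on $\PP$ and $Q$, and the theorems of \cite{TU10,IW14,ST01} that define the objects in the statements.

Several of our ideas have precedents.
The proof of Proposition \ref{key} describes a t-structure by gluing, as in \cite{BBD} and \cite[Section 4.4]{TU10}.
Its statement is in the spirit of silting reduction \cite{AI12,IY18}, which describes the silting objects containing $\cW$ in terms of the quotient by $\cW$.
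For $3$-fold flops, Donovan and Wemyss \cite{DW16} showed that a mutation shifts the contraction algebra by one, and Booth \cite{Boo} studied mutation through the associated recollement.
Comparing functors on a tilting bundle by Hartogs' theorem is a device used in \cite{ADM15,Har}.
Our proof of Theorem \ref{intro kernel} follows the outline of \cite[Section 3]{Seg16} and \cite{Har}, with a shorter treatment of the rank two summand.

Among later papers, \cite{Mor} reproves Segal's theorem by semiorthogonal decompositions, \cite{RZ} extends that method to families, and \cite{HH} relates IW mutations to wall-crossing for quasi-symmetric representations.
We know of no earlier proof of Theorems \ref{intro FF} and \ref{intro MM} other than Hara's.

\subsection{Plan of the article}

Section \ref{sect prelim} collects standard facts.
Section \ref{sect level} introduces levels and applies them to the tilting bundles.
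Section \ref{sect twist} treats the twists and the kernel.
The proof of Theorem \ref{intro FF} uses only Lemmas \ref{hartogs}, \ref{sph} and \ref{perp}, Proposition \ref{key}, and the table in Section \ref{subsect table}.

\subsection{Notations}

The ground field is $\CC$, and modules are right modules.
\begin{itemize}
\item $Z$ : either $Y$ or $Y'$. We write $\pi: Z=\Tot(\cN)\to B$ for the projection and $\iota$ for the zero section, and usually omit $\pi^*$.
\item $\add x$ : the summands of finite direct sums of copies of $x$.
\item $x^{\perp}$ : the objects $y\in\D(Z)$ with $\RHom(x,y)=0$.
\item $\Gamma(x):=H^0(Z,x)$, regarded as an $R$-module.
\end{itemize}

\section{Preliminaries} \label{sect prelim}

\subsection{The Abuaf flop}

Both $Y$ and $Y'$ have trivial canonical bundle, and $R=\Gamma(\cO_Y)=\Gamma(\cO_{Y'})$ is a normal Gorenstein domain.
The projective morphism $Z\to X$ contracts the zero section, which has codimension two, to a point.
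It is an isomorphism on the complement $Y^o$, which we regard as an open subset of $Y$, $Y'$ and $X$.
We quote three facts from \cite[Section 2]{Seg16}.

\begin{enumerate}
\item[(S1)] The blow-ups $p:\widetilde Y\to Y$ and $q:\widetilde Y\to Y'$ of the zero sections have the same exceptional divisor $D$, and $\cO(-D)\simeq p^*\cO_Y(1)\otimes q^*\cO_{Y'}(1)$.
\item[(S2)] $H^1(Y',\cO_{Y'}(-3))\simeq\CC$. The bundle $\Sigma$ is the non-split extension
\begin{equation} \label{eq Sigma}
0\to\cO_{Y'}(-1)\to\Sigma\to\cO_{Y'}(2)\to0,
\end{equation}
and on $Y^o$ we have $\cO_Y(1)\simeq\cO_{Y'}(-1)$ and $\cS\simeq\Sigma$.
\item[(S3)] $\cT_{\rm S}$ and $\cT'_{\rm S}$ are tilting bundles.
\end{enumerate}

Since $\cS^*\simeq\cS(1)$ and $\Sigma^*\simeq\Sigma(-1)$, we have $\cT_{\rm U}\simeq\cT_{\rm S}^*(2)$ and $\cT'_{\rm T}\simeq(\cT'_{\rm S})^*(-2)$.
Hence $\cT_{\rm U}$, $\cT_{\rm U,1}$ and $\cT'_{\rm T}$ are tilting too.

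\subsection{Tilting objects and NCCRs}

An object $\cT\in\D(Z)$ is \emph{tilting} if $\Ext^i(\cT,\cT)=0$ for $i\neq0$ and $\cT$ generates $\D(Z)$ as a thick subcategory.
It then gives an equivalence
\[ \Psi_{\cT}:=\RHom(\cT,-):\D(Z)\xrightarrow{\sim}\D(\modu\Lambda), \qquad \Lambda:=\End(\cT), \]
with inverse $-\otimes^{\rm L}_{\Lambda}\cT$; see \cite[Theorem 7.6]{HV07}.
The standard t-structure on the right induces a bounded t-structure on $\D(Z)$.
We denote its non-positive part by $\mathrm{D}^{\le0}_{\cT}$ and its heart by $\cA_{\cT}$.
The projective objects of $\cA_{\cT}$ are those of $\add\cT$.
Objects with the same additive closure have canonically Morita equivalent endomorphism rings, and we identify their module categories.

The next two lemmas are well known.

\begin{lem} \label{NCCR}
Let $\cT$ be a tilting object with $\cO_Z\in\add\cT$.
Then $\Lambda=\End(\cT)$ and $M=\Gamma(\cT)$ are maximal Cohen-Macaulay $R$-modules, and $\Lambda\simeq\End_R(M)$.
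\end{lem}

\begin{proof}
The complex $\mathrm{R}\mathcal{H}om(\cT,\cT)$ is self-dual and $Z\to X$ is crepant.
Grothendieck duality gives $\RHom_R(\Lambda,R)\simeq\Lambda$, so $\Lambda$ is maximal Cohen-Macaulay.
So is $M=\RHom(\cO_Z,\cT)$, being a summand of some $\Lambda^{\oplus r}$.
The map $\Lambda\to\End_R(M)$ of reflexive modules is an isomorphism over $Y^o$, and hence everywhere.
\end{proof}

Let $Z_1,Z_2\in\{Y,Y'\}$.
A Fourier-Mukai functor $F:\D(Z_1)\to\D(Z_2)$ is \emph{trivial over $Y^o$} if $F(x)|_{Y^o}\simeq x|_{Y^o}$ naturally in $x$.
This property passes to composites and inverses.

\begin{lem} \label{hartogs}
Let $F$ and $G$ be trivial over $Y^o$, and let $\cT$ be a tilting bundle on $Z_1$.
If $F(\cT)$ and $G(\cT)$ are vector bundles, then $F\simeq G$.
\end{lem}

\begin{proof}
Put $\Lambda=\End(\cT)$.
A Fourier-Mukai functor can be applied to complexes with a $\Lambda$-action, and the projection formula gives $F(-\otimes^{\rm L}_{\Lambda}\cT)\simeq-\otimes^{\rm L}_{\Lambda}F(\cT)$.
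As $F(\cT)$ lies in a single degree, $F$ is determined by the sheaf $F(\cT)$ with its $\Lambda$-action.
The same holds for $G$.
The isomorphism $F(\cT)|_{Y^o}\simeq\cT|_{Y^o}\simeq G(\cT)|_{Y^o}$ is $\Lambda$-linear by naturality, and it extends to $Z_2$ by Hartogs' theorem.
\end{proof}

Suppose that tilting bundles $\cT$ on $Y$ and $\cT'$ on $Y'$ are identified over $Y^o$.
They then have the same endomorphism ring $\Lambda$, and $\Psi_{\cT}^{-1}\circ\Psi_{\cT'}$ is a Fourier-Mukai equivalence with kernel $\cT'^*\boxtimes^{\rm L}_{\Lambda}\cT$.
It is trivial over $Y^o$, as one sees by restricting the counit $\Psi_{\cT'}(x)\otimes^{\rm L}_{\Lambda}\cT'\simeq x$.
By definition,
\[ \Seg':=\Psi_{\cT_{\rm S}}^{-1}\circ\Psi_{\cT'_{\rm S}}, \qquad \TU':=\Psi_{\cT_{\rm U}}^{-1}\circ\Psi_{\cT'_{\rm T}}, \]
with the identifications of (S2).
Both send $\cO_{Y'}(-a)$ to $\cO_Y(a)$ for $a=0,1,2$.

\subsection{Toda-Uehara's construction} \label{subsect TU}

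We state \cite[Section 4]{TU10} for the morphism $Z\to X$, whose fibres have dimension at most three, and the ample, globally generated bundle $\cO(1)$.
Put $\cW:=\cO\oplus\cO(-1)\oplus\cO(-2)$.
The hypotheses are the following.
\begin{enumerate}
\item[(A1)] $H^i(Z,\cO)=0$ for $i\ge1$, and $H^i(Z,\cO(-j))=0$ for $i\ge2$ and $j=1,2$.
\item[(A2)] If a possibly unbounded complex $x$ of coherent sheaves satisfies $\RHom(\cW,x)=0$, then so do all its cohomology sheaves.
\end{enumerate}
Under these hypotheses Toda and Uehara produce a tilting bundle.
When $\Ext^{>0}(\cW,\cW)=0$, the extensions in their inductive steps split, and up to additive closure the result has the form
\begin{equation} \label{eq TU}
\cW\oplus\Cone(K\to\cO(-3)),
\end{equation}
where $K$ is a certain bounded complex with terms in $\add\cW$.
We need nothing more about $K$.

\subsection{IW mutation}

Let $M$ be a reflexive $R$-module such that $\End_R(M)$ is maximal Cohen-Macaulay, and let $0\ne N\in\add M$.
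Choose a \emph{left $(\add N)$-approximation} $a:M\to N_1$.
This means that $N_1\in\add N$ and that every map $M\to N$ factors through $a$.
The (left) \emph{IW mutation} is
\[ \mu_N(M):=N\oplus\Ker(a^*)^*=N\oplus\Cok(a)^{**}. \]
It is independent of $a$ up to additive closure.
Iyama and Wemyss \cite[Section 6]{IW14} prove that
\[ C:=\Hom_R(M,N)\oplus\Cok\Hom_R(M,a) \]
is a tilting $\End_R(M)$-module whose endomorphism ring is naturally $\End_R(\mu_N(M))$.
The \emph{mutation functor} is $\Phi_N:=\RHom(C,-)$.
On $Z$, mutation amounts to taking a cone.

\begin{lem} \label{cone}
Let $\cT$ be a tilting object, and suppose that $\cO_Z\in\add\cW\subset\add\cT$.
Put $M=\Gamma(\cT)$ and $N=\Gamma(\cW)$.
Every left $(\add N)$-approximation $a$ of $M$ is induced by a morphism $\cT\to\cW_1$ with $\cW_1\in\add\cW$.
The object $\cT^+:=\cW\oplus\Cone(\cT\to\cW_1)$ is tilting, and
\[ \Gamma(\cT^+)\simeq\mu_N(M), \qquad \Phi_N\circ\Psi_{\cT}\simeq\Psi_{\cT^+}. \]
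\end{lem}

\begin{proof}
By Lemma \ref{NCCR}, $\Gamma$ identifies $\add\cT$ with $\add M$, which gives the first claim.
The map $a$ is injective, because $M$ embeds in a free module and $R\in\add N$.
Hence $\Psi_{\cT}(\cT^+)\simeq C$.
It follows that $\cT^+$ is tilting and that $\Phi_N\circ\Psi_{\cT}\simeq\Psi_{\cT^+}$.
The module $\Gamma(\cT^+)=N\oplus\Cok(a)$ is reflexive by Lemma \ref{NCCR}, so it equals $\mu_N(M)$.
The two resulting identifications of $\End(\cT^+)$ with $\End_R(\mu_N(M))$ agree, since they do so over $Y^o$.
\end{proof}

\subsection{Spherical twists}

An object $\cE\in\D(Z)$ supported on the zero section is \emph{spherical} if $\RHom(\cE,\cE)\simeq\CC\oplus\CC[-5]$.
Its twist $\ST_{\cE}$ is a Fourier-Mukai autoequivalence \cite{ST01}, and there are natural triangles
\begin{equation} \label{eq twist}
\RHom(\cE,x)\otimes\cE\to x\to\ST_{\cE}(x).
\end{equation}
The twist is trivial over $Y^o$, and it is unchanged when $\cE$ is shifted.
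From \eqref{eq twist} and Serre duality we get
\begin{equation} \label{eq shift}
\ST_{\cE}(\cE)\simeq\cE[-4], \qquad \ST_{\cE}(x)\simeq x \ \text{ if } \RHom(x,\cE)=0.
\end{equation}

\begin{lem} \label{sph}
Every line bundle on the zero section is spherical.
\end{lem}

\begin{proof}
Its self-extensions are computed by a spectral sequence with terms $H^i(B,\bigwedge^j\cN)$.
Since $\bigwedge^2\cN\simeq\omega_B$, it suffices to see that $\cN$ is acyclic.
The bundle $\cS(-1)$ is acyclic because $(\cS,\cO,\cO(1),\cO(2))$ is an exceptional collection on $Q$ \cite{Kap88}.
The bundle $(\cL^{\perp}/\cL)\otimes\cL^2$ is the only cohomology sheaf of the complex $\cO(-3)\to V\otimes\cO(-2)\to\cO(-1)$ on $\PP$, whose terms are acyclic.
\end{proof}

\section{Levels of Toda-Uehara's and Segal's tilting bundles} \label{sect level}

\subsection{The level of a tilting object}

Fix a full exceptional collection $(\cG_0,\cG_1,\cG_2,\cG_3)$ of vector bundles on $B$, and put
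\[ \cE:=\iota_*\cG_0, \qquad \cW:=\pi^*(\cG_1\oplus\cG_2\oplus\cG_3). \]
By adjunction, $\cE\in\cW^{\perp}$.

\begin{lem} \label{perp}
Let $x$ be a possibly unbounded complex of coherent sheaves on $Z$ with $\RHom(\cW,x)=0$.
Then every $\cH^k(x)$ is a direct sum of copies of $\cE$.
\end{lem}

\begin{proof}
The complex $\pi_*x$ is right orthogonal to $\cG_1,\cG_2,\cG_3$.
Since the collection is full, the evaluation map $\RHom(\cG_0,\pi_*x)\otimes\cG_0\to\pi_*x$ is an isomorphism.
As $\pi$ is affine, $\pi_*\cH^k(x)$ is therefore a sum of copies of $\cG_0$.
It remains to show that the fibre coordinates act on it by zero, and this follows once $\Hom(\cN^*\otimes\cG_0,\cG_0)=0$.

Now $\cN^*(-1)$ is globally generated: it is $\cS^*$ on $Q$, and a quotient of $\cL^{\perp}(1)\simeq\Omega^1(2)$ on $\PP$.
So it is enough that $\Hom(\cG_0(1),\cG_0)=0$.
A non-zero element, multiplied by a section of $\cO(1)$, would be a non-zero endomorphism of $\cG_0$ vanishing on a divisor.
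This is impossible because $\End(\cG_0)=\CC$.
\end{proof}

\begin{defi}
A \emph{completion of $\cW$ of level $n$} is a tilting object $\cT\in\D(Z)$ such that $\cW\in\add\cT$ and $\Ext^i(\cT,\cE)=0$ for all $i\ne n$.
\end{defi}

\begin{prop} \label{key}
Let $\cT$ be a completion of $\cW$ of level $n$.
\begin{enumerate}
\item $\cA_{\cT}\cap\cW^{\perp}=\add\cE[n]$.
\item Every completion of $\cW$ of level $n$ has the same additive closure as $\cT$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $x\in\cW^{\perp}$.
By Lemma \ref{perp}, the spectral sequence with terms $\Ext^i(\cT,\cH^k(x))$ is concentrated in the column $i=n$.
Thus $\Ext^{n+k}(\cT,x)\simeq\Ext^n(\cT,\cH^k(x))$, and this group vanishes only if $\cH^k(x)=0$.
So $x\in\cA_{\cT}$ if and only if $x$ is concentrated in degree $-n$, that is, $x\in\add\cE[n]$.

(2) The t-structure determines $\add\cT$, the category of projectives in its heart.
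It therefore suffices to describe the t-structure in terms of $\cW$, $\cE$ and $n$.
We claim that
\[ \mathrm{D}^{\le0}_{\cT}=\{\,x \mid \Hom(\cW,x[i])=0=\Hom(x,\cE[n-i]) \text{ for all } i>0\,\}. \]
The inclusion $\subset$ holds because $\cW$ is projective in $\cA_{\cT}$ and $\cE[n]\in\cA_{\cT}$.
Conversely, let $x\neq0$ belong to the right hand side, and let $A\in\cA_{\cT}$ be its top non-zero cohomology object, say in degree $m$.
Suppose that $m>0$.
Since $\cW$ is projective, $\RHom(\cW,A)=\Hom(\cW,x[m])=0$, and so $A\in\add\cE[n]$ by (1).
The truncation $x\to A[-m]$ then gives a non-zero map $x\to\cE[n-m]$, a contradiction.
\end{proof}

\begin{cor} \label{count}
Assume that $\cO_Z\in\add\cW$, and put $N=\Gamma(\cW)$.
Let $\cT_1$ and $\cT_2$ be completions of levels $n$ and $n+k$, with $k\ge0$.
Then, for any choice of approximations,
\[ \add\mu_N^k(\Gamma(\cT_1))=\add\Gamma(\cT_2), \qquad \Phi_N^k\circ\Psi_{\cT_1}\simeq\Psi_{\cT_2}. \]
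\end{cor}

\begin{proof}
In Lemma \ref{cone} we have $\RHom(\cT^+,\cE)\simeq\RHom(\cT,\cE)[-1]$, so a mutation raises the level by one.
Apply that lemma $k$ times, and then Proposition \ref{key} (2).
\end{proof}

\subsection{Computation of the levels} \label{subsect table}

We use three full exceptional collections.
Collection (a) below is Kapranov's \cite{Kap88} and (b) is Beilinson's \cite{Bei79}.
Collection (c) comes from Kuznetsov's collection $(\cO,\cS(1),\cO(1),\cO(2))$ \cite{Kuz08} by moving the last term to the front with the Serre functor.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l|ll}
 & Z & (\cG_0,\cG_1,\cG_2,\cG_3) & \multicolumn{2}{l}{\text{completions and their levels}}\\ \hline
\text{(a)} & Y & (\cS,\cO,\cO(1),\cO(2)) & \cT_{\rm S}:\ 1 & \cT_{\rm U}:\ 2\\
\text{(b)} & Y' & (\cO(-3),\cO(-2),\cO(-1),\cO) & \cT'_{\rm T}:\ 0 & \cT'_{\rm S}:\ 3\\
\text{(c)} & Y & (\cO(-1),\cO,\cS(1),\cO(1)) & \cT_{\rm U,1}:\ 0\quad & \cT_{\rm S}:\ 3
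\end{array}
\]
To check the last column, note that $\RHom_Z(\cT,\cE)=\RHom_B(\cT|_B,\cG_0)$ and that $\cG_1,\cG_2,\cG_3$ contribute nothing.
\begin{enumerate}
\item[(a)] The tautological sequences $0\to\cS(k)\to V\otimes\cO(k)\to\cS(k+1)\to0$ for $k=0,1$ give $\RHom_Q(\cS(1),\cS)\simeq\CC[-1]$ and $\RHom_Q(\cS(2),\cS)\simeq\CC[-2]$.
\item[(b)] By \eqref{eq Sigma}, only the subbundle $\cO(-3)$ of $\Sigma(-2)$ and the quotient $\cO(1)$ of $\Sigma(-1)$ contribute. They give $\RG(\cO_{\PP})=\CC$ and $\RG(\omega_{\PP})=\CC[-3]$.
\item[(c)] The fourth summands are $\cO(-1)$ and $\cO(2)$. They give $\RG(\cO_Q)=\CC$ and $\RG(\omega_Q)=\CC[-3]$.
\end{enumerate}
Levels do not change if a whole row is tensored by a line bundle.

\subsection{Toda-Uehara's bundles}

\begin{thm} \label{thm TU}
Conditions {\rm (A1)} and {\rm (A2)} hold on $Y$ and on $Y'$.
On both, Toda-Uehara's bundle is a completion of $\cO\oplus\cO(-1)\oplus\cO(-2)$ of level $0$.
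On $Y'$ it has the same additive closure as $\cT'_{\rm T}$.
\end{thm}

\begin{proof}
Use collection (a) tensored by $\cO(-2)$ on $Y$, and collection (b) on $Y'$, so that $\cW$ is as in Section \ref{subsect TU}.
By (S3), $\Ext^{>0}(\cW,\cW)=0$, which gives (A1).
Lemma \ref{perp} gives (A2).
Applying $\RHom(-,\cE)$ to \eqref{eq TU} gives $\RG(B,\cG_0(3))$.
This is $\RG(\cS^*)=V^*$ for $Y$ and $\RG(\cO_{\PP})=\CC$ for $Y'$, so the level is $0$.
The last claim follows from Proposition \ref{key} (2).
\end{proof}

\begin{rem} \label{rem error}
According to \cite[Theorem 3.4 and Proposition 3.5]{Har}, the bundle $\cO\oplus\cO(-1)\oplus\cO(-2)\oplus\cS(-2)$ on $Y$ is tilting and has the same additive closure as $\cT_{\rm T}$.
However, $\Ext^1_Y(\cO,\cS(-2))$ contains, as its part of fibre degree one,
\[ H^1(Q,\cS^*(1)\otimes\cS(-2))=\Ext^1_Q(\cS(1),\cS)\simeq\CC. \]
So that bundle is not tilting.
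Here $\cT_{\rm T}$ always means the output of Toda-Uehara's construction, as in the introduction of \cite{Har}.
With this meaning Hara's mutation theorem is true, including the number nine, as we show next.
Theorems \ref{intro FF}, \ref{intro kernel} and \ref{intro MM} do not involve $\cT_{\rm T}$.
\end{rem}

\subsection{Comparison of the NCCRs}

\begin{thm} \label{thm NCCR}
Up to additive closure, nine IW mutations turn $\Gamma(\cT_{\rm T})$ into $\Gamma(\cT_{\rm S})$, and one turns $\Gamma(\cT_{\rm S})$ into $\Gamma(\cT_{\rm U})$.
The corresponding composites of mutation functors are $\Psi_{\cT_{\rm S}}\circ\Psi_{\cT_{\rm T}}^{-1}$ and $\Psi_{\cT_{\rm U}}\circ\Psi_{\cT_{\rm S}}^{-1}$.
\end{thm}

\begin{proof}
In the chain
\[ \cT_{\rm T}\xrightarrow{1}\cT_{\rm S}(-2)\xrightarrow{1}\cT_{\rm U}(-2)\xrightarrow{3}\cT_{\rm S}(-1)\xrightarrow{1}\cT_{\rm U}(-1)\xrightarrow{3}\cT_{\rm S}\xrightarrow{1}\cT_{\rm U}, \]
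each arrow joins two completions of the same $\cW$, and its label is the difference of their levels.
The arrows labelled $1$ use collection (a) tensored by $\cO(-2)$, $\cO(-2)$, $\cO(-1)$ and $\cO$, in this order.
Those labelled $3$ use collection (c) tensored by $\cO(-1)$ and $\cO$.
In every case $\cO_Y$ is a summand of $\cW$, so Corollary \ref{count} applies.
\end{proof}

\section{The flop-flop=twist and multi-mutation=twist theorems} \label{sect twist}

\subsection{Flop-flop=twist on both sides}

Let $(\cW,\cE)$ come from collection (a) and $(\cW',\cE')$ from collection (b).
Thus $\cE=\iota_*\cS$ and $\cE'=\iota'_*\cO_{\PP}(-3)$.

\begin{thm} \label{thm FF}
The sheaves $\cE$ and $\cE'$ are spherical, and
\[ \Seg'\circ\TU'^{-1}\simeq\ST_{\cE[2]}, \qquad \TU'^{-1}\circ\Seg'\simeq\ST_{\cE'}. \]
\end{thm}

\begin{proof}
The equivalence $\TU'$ sends $\cW'$ to $\cW$ and $\cT'_{\rm T}$ to $\cT_{\rm U}$.
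These completions have levels $0$ and $2$, so by Proposition \ref{key} (1) it sends $\add\cE'$ onto $\add\cE[2]$.
In the same way $\Seg'$ sends $\add\cE'[3]$ onto $\add\cE[1]$.
Each of these categories has one indecomposable object, and hence
\[ \TU'(\cE')\simeq\cE[2], \qquad \Seg'(\cE')\simeq\cE[-2]. \]
The sheaf $\cE'$ is spherical by Lemma \ref{sph}, and therefore so is $\cE$.

Thus $\TU'^{-1}\circ\Seg'$ fixes $\cW'$ and sends $\cE'$ to $\cE'[-4]$.
By \eqref{eq shift}, the autoequivalence $F:=\ST_{\cE'}^{-1}\circ\TU'^{-1}\circ\Seg'$ fixes both $\cW'$ and $\cE'$.
So $F(\cT'_{\rm T})$ is a completion of $\cW'$ of the same level as $\cT'_{\rm T}$.
By Proposition \ref{key} (2) it lies in $\add\cT'_{\rm T}$, and in particular it is a vector bundle.
As $F$ is trivial over $Y^o$, Lemma \ref{hartogs} gives $F\simeq\mathrm{id}$.

Likewise $\Seg'\circ\TU'^{-1}$ fixes $\cW$ and sends $\cE$ to $\cE[-4]$.
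The same argument, applied to $\cT_{\rm U}$, shows that it is isomorphic to $\ST_{\cE}\simeq\ST_{\cE[2]}$.
\end{proof}

\subsection{The Fourier-Mukai kernel of $\TU'$}

\begin{thm} \label{thm kernel}
Give $\widehat Y=\widetilde Y\cup(Q\times\PP)\subset Y\times Y'$ the reduced structure.
The Fourier-Mukai functor $F:\D(Y')\to\D(Y)$ with kernel $\cO_{\widehat Y}$ is isomorphic to $\TU'$.
\end{thm}

\begin{proof}
Over $Y^o$ the scheme $\widehat Y$ is the diagonal, so $F$ is trivial over $Y^o$.
By Lemma \ref{hartogs}, it suffices to show that $F(\cT'_{\rm T})$ is a vector bundle.

Let $I\subset\cO_Y$ be the ideal of $Q$.
For the blow-up $p$ we have $\mathrm{R}p_*\cO(-D)=I$ and $\mathrm{R}p_*\cO=\cO_Y$.
Since $\omega_p=\cO(D)$, Grothendieck duality gives $\mathrm{R}p_*\cO(D)=\cO_Y$ and $\mathrm{R}p_*\cO(2D)=\mathrm{R}\mathcal{H}om(I,\cO_Y)$.
The components of $\widehat Y$ meet in the scheme $p^{-1}(Q)\cap q^{-1}(\PP)=D$, so there is an exact sequence
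\[ 0\to\cO_{\widetilde Y}(-D)\to\cO_{\widehat Y}\to\cO_{Q\times\PP}\to0. \]
By (S1), it gives triangles
\[ \mathrm{R}p_*\cO((a-1)D)\otimes\cO_Y(a)\to F(\cO_{Y'}(-a))\to\RG(\cO_{\PP}(-a))\otimes\cO_Q. \]
For $a=0$ the outer terms are $I$ and $\cO_Q$, so the natural map $\cO_Y\to F(\cO_{Y'})$ is an isomorphism.
By symmetry the derived direct image of $\cO_{\widehat Y}$ on $Y'$ is $\cO_{Y'}$, and the projection formula gives
\begin{equation} \label{eq RG}
\RG(Y,F(x))\simeq\RG(Y',x) \qquad \text{for all } x\in\D(Y').
\end{equation}
For $a=1,2,3$ the third term vanishes.
Hence $F(\cO_{Y'}(-a))\simeq\cO_Y(a)$ for $a=1,2$, and
\[ J:=F(\cO_{Y'}(-3))\simeq\mathrm{R}\mathcal{H}om(I,\cO_Y(3)). \]

It remains to treat $\Sigma(-2)$.
Apply $\mathrm{R}\mathcal{H}om(-,\cO_Y(3))$ to the Koszul resolution $0\to\cO_Y(3)\to\cS(2)\to I\to0$, and apply $F$ to \eqref{eq Sigma} tensored by $\cO(-2)$.
We obtain triangles
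\[ J\to\cS(2)\to\cO_Y\to J[1], \qquad J\to F(\Sigma(-2))\to\cO_Y\to J[1]. \]
Both connecting maps lie in $H^1(Y,J)$, which is one-dimensional by \eqref{eq RG} and (S2).
Since $\cT_{\rm U}$ and $\cT'_{\rm T}$ are tilting, we have $H^1(Y,\cS(2))=0$ and $H^1(Y,F(\Sigma(-2)))\simeq H^1(Y',\Sigma(-2))=0$.
So neither triangle splits, the connecting maps differ by a non-zero scalar, and $F(\Sigma(-2))\simeq\cS(2)$.
\end{proof}

\subsection{Multi-mutation=twist}

Now let $(\cW,\cE)$ come from collection (c), so that $\cE=\iota_*\cO_Q(-1)$.
This sheaf is spherical by Lemma \ref{sph}.
Put $\cT=\cT_{\rm U,1}$, $M=\Gamma(\cT)$ and $N=\Gamma(\cW)$.

\begin{thm} \label{thm MM}
For any choice of approximations, $\add\mu_N^4(M)=\add M$ and
\[ \Phi_N^4\circ\Psi_{\cT}\simeq\Psi_{\cT}\circ\ST_{\cE}. \]
\end{thm}

\begin{proof}
The completion $\cT$ has level $0$, so by \eqref{eq shift} the object $\cT_4:=\ST_{\cE}^{-1}(\cT)$ is a completion of level $4$.
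Corollary \ref{count} gives $\add\mu_N^4(M)=\add\Gamma(\cT_4)$ and
\[ \Phi_N^4\circ\Psi_{\cT}\simeq\Psi_{\cT_4}\simeq\Psi_{\cT}\circ\ST_{\cE}, \]
where $\End(\cT_4)$ is identified with $\End(\cT)$ by $\ST_{\cE}$.
Since $\RG(\cE)=0$, the natural map $\cT_4\to\ST_{\cE}(\cT_4)=\cT$ of \eqref{eq twist} induces an isomorphism $\Gamma(\cT_4)\simeq M$.
By naturality, this isomorphism induces the same identification of endomorphism rings.
\end{proof}

\begin{rem} \label{rem literal}
Mutation is only defined up to additive closure, but the approximations can be chosen so that $\mu_N^4(M)\simeq M$ holds literally.
Put $\cP=\cO_Y(-1)$, so that $\cT=\cW\oplus\cP$.
The algebra $\End(\cT)$ is non-negatively graded by fibre degree, with finite dimensional pieces.
The module $s:=\Psi_{\cT}(\cE)$ is one-dimensional, with projective cover $\Psi_{\cT}(\cP)$.
In its minimal graded projective resolution, the cover of a graded simple module $t$ occurs $\dim\Ext^i(s,t)$ times in the $i$-th term, if we ignore shifts of the grading.
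By Serre duality this number is $\dim\Ext^{5-i}(t,s)$, so the resolution ends with $\Psi_{\cT}(\cP)$ at $i=5$.
As $\cE$ is spherical, $\Psi_{\cT}(\cP)$ does not occur for $0<i<5$.
We obtain an exact sequence
\[ 0\to\cP\to\cW_1\to\cW_2\to\cW_3\to\cW_4\to\cP\to\cE\to0, \qquad \cW_i\in\add\cW. \]
Break it into sequences $0\to\cP_{i-1}\to\cW_i\to\cP_i\to0$, where $\cP_0=\cP$ and $\cP_4=\Ker(\cP\to\cE)$.
Since $\RHom(\cE,\cW)=0$, we have $\Ext^{>0}(\cP_i,\cW)=0$ for $i=4$, and then for all $i$ by descending induction.
Hence the maps $\cW\oplus\cP_{i-1}\to\cW\oplus\cW_i$ are left $(\add\cW)$-approximations.
With this choice, Lemma \ref{cone} gives $\mu_N^4(M)\simeq\Gamma(\cW\oplus\cP_4)\simeq M$.
\end{rem}

\end{document}
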